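\documentclass{article}
\usepackage{geometry,amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\BS}{\mathsf{BorelStoch}}
\newcommand{\FS}{\mathsf{FinStoch}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Har}{\mathrm{Har}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
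\newcommand{\eps}{\varepsilon}
\newcommand{\newterm}[1]{\textbf{#1}}

\title{Limits, ergodic averaging and colimits\\ in categorical probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fritz, Gonda, Lorenzin, Perrone and Stein proved that idempotents split in the category $\BS$ of standard Borel spaces and Markov kernels. A splitting is both a limit and a colimit. Kolmogorov's extension theorem, de Finetti's theorem and the ergodic decomposition theorem also assert that certain limits exist. Yet $\BS$ has neither products nor equalizers.

We ask which limits and colimits it does have. Among countable categories with finitely many objects, we classify those over which every diagram has a limit. The criterion involves only contractions of Hilbert spaces, and for finite categories it is decidable in polynomial time. For arbitrary countable categories, we characterize when limits can be computed by ergodic averaging. This yields a unique ergodic decomposition and a pointwise ergodic theorem for a class of shapes containing all monoids, cofiltered categories and semicartesian monoidal categories. Finally, we classify all countable colimit shapes: they come from coproducts, idempotent splittings and quotients by finite groups.
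\end{abstract}

\tableofcontents

\section{Introduction}

Categorical probability~\cite{Fri} describes the constructions of probability theory by how they behave, and where possible by universal properties. In its standard model $\BS$, several basic theorems say that a particular diagram has a limit. This is so for Kolmogorov's extension theorem~\cite{FR} and for de Finetti's theorem~\cite{JS,MP22}. It is also so for the theorem of Fritz, Gonda, Lorenzin, Perrone and Stein~\cite{FGLPS} that every idempotent kernel splits, which strengthens a result of Blackwell~\cite{Bla}. Their theorem covers \emph{every} diagram of one shape, the monoid $\{1,e\}$ with $e^2=e$, and it provides colimits as well as limits.

These results cannot be obtained from general completeness properties. The product of two two-element sets does not exist in $\BS$, because its states would form a square. Equalizers and pushouts fail for similar reasons. So the question is for which shapes $\J$ the analogue of the splitting theorem holds. By a \emph{shape} we mean a non-empty category with countably many morphisms.

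\paragraph{Limits.}
A diagram of kernels has a limit when each compatible family of probability measures is a unique mixture of extremal families. To classify limit shapes is therefore to classify the kinds of symmetry and consistency for which ergodic decomposition always holds.

Two families of shapes are classical in substance. Group actions were treated by Farrell~\cite{Far} and Varadarajan~\cite{Var}. Inverse sequences and stationary measures of kernels belong to the theories of Dynkin~\cite{Dyn} and Winkler~\cite{Win}. On the categorical side, Moss and Perrone~\cite{MP23} prove ergodic decomposition for deterministic dynamics. Ensarguet and Perrone~\cite{EP} obtain limits and colimits of stochastic monoid actions after fixing an invariant measure and working modulo its null sets. We are not aware of an earlier characterization of the admissible shapes, even for finite diagrams of stochastic matrices.

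\begin{theorem*}
Let $\J$ be a shape with finitely many objects. Then $\BS$ has all limits of shape $\J$ if and only if $\J$ has an object $a$ such that:
\begin{enumerate}
\item every object receives a morphism from $a$;
\item whenever $\J$ acts on Hilbert spaces by contractions and $h$ is a vector fixed by all endomorphisms of $a$, we have $uh=vh$ for all parallel morphisms $u,v$ out of $a$.
\end{enumerate}
\end{theorem*}

This is \cref{thm:limits}. The second condition holds trivially for monoids, but it can also hold because of the strict convexity of the Hilbert norm (\cref{ex:equalizer}). For finite $\J$ we reduce it to three closure rules on the composition table (\cref{thm:finite}).

\paragraph{Ergodic averaging.}
Behind this classification is a transfer principle that applies to all shapes. An \emph{averaging sequence} is a chain $j_0\leftarrow j_1\leftarrow\cdots$ in $\J$ whose links are convex combinations of morphisms. One can try to recover an extremal family by pushing a sample from far out in the chain down to a fixed object. For inverse sequences this is the method of Dynkin~\cite{Dyn} and Vershik (see~\cite{Ver}).

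\begin{theorem*}
An averaging sequence computes the limit of every diagram in $\BS$ in this way if and only if it does so for Hilbert space contractions. Such a sequence exists whenever the slices of $\J$ are connected by zigzags of bounded length.
\end{theorem*}

The precise statements are \cref{thm:transfer,thm:zigzag}. They give one proof for monoids, cofiltered categories, categories with the Ore property and semicartesian monoidal categories. In the last class there need be no dynamical system or symmetry group to decompose over (\cref{ex:orderings}). Each non-empty limit obtained this way is the splitting of an explicit idempotent. This idempotent plays the role that resampling from the empirical measure plays for exchangeable sequences in~\cite{FGLPM}.

One case remains open. For a shape with infinitely many objects and no weakly initial object, we do not know whether limits can always exist without being computable by averaging (\cref{q:open}).

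\paragraph{Colimits.}
For colimits we have a full answer, with no restriction on the number of objects.

\begin{theorem*}
$\BS$ has all colimits of shape $\J$ if and only if each connected component of $\J$ has an object $t$ and a finite group $G$ in the semigroup $\End(t)$ such that every object $j$ of the component maps to $t$, and $Gu=Gv$ for all $u,v\colon j\to t$.
\end{theorem*}

The neutral element of $G$ may be any idempotent. The colimit over a component is the splitting of the average over $G$ (\cref{thm:colimits}). Thus the splitting theorem of~\cite{FGLPS}, together with coproducts, accounts for every countable shape of colimit that $\BS$ has.

\subsection*{Outline}

\Cref{sec:single} gives a criterion for a single diagram to have a limit. \Cref{sec:averaging} proves the transfer principle and constructs averaging sequences. \Cref{sec:limits} classifies limit shapes, and \cref{sec:colimits} classifies colimit shapes. \Cref{app} states the background results that we use and constructs the Gaussian diagrams needed for the converse implications.

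\section{Limits of a single diagram}\label{sec:single}

This preparatory section translates the existence of a limit into a property of a convex cone. The method is Choquet theory. Related integral representations are due to von Weizs\"acker and Winkler~\cite{WW,Win}, and the uniqueness argument follows an idea of Loomis~\cite{Loo}.

\subsection{Compatible families of measures}

We write $j\succeq k$ if there is a morphism $j\to k$ in the shape $\J$. An \newterm{upper bound} of a set of objects is an object $i$ with $i\succeq j$ for all $j$ in the set. An upper bound of all objects is \newterm{weakly initial}.

A \newterm{diagram} is a functor $X\colon\J\to\BS$. We use the same letter $u$ for a morphism $j\to k$ and for its kernel $X_j\to X_k$. The image of a measure $\mu$ is $u\mu$, and $(u^*f)(x)\coloneqq\int f(y)\,u(dy|x)$. The space of probability measures on $Y$ is $PY$.

\begin{definition}
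A family of measures $\mu=(\mu_j)$ on the spaces $X_j$ is \newterm{compatible} if $u\mu_j=\mu_k$ for all $u\colon j\to k$. We write $K(X)\subseteq\prod_jPX_j$ for the standard Borel space of compatible families of probability measures, and $C(X)$ for the convex cone consisting of $0$ and their positive multiples.
\end{definition}

If $\J$ is connected, then $C(X)$ consists of all compatible families of finite measures.

\begin{definition}
A convex cone has \newterm{refinement} if for every equation $\alpha_1+\alpha_2=\beta_1+\beta_2$ in the cone, it contains elements $\gamma_{rs}$ with $\alpha_r=\gamma_{r1}+\gamma_{r2}$ and $\beta_s=\gamma_{1s}+\gamma_{2s}$.
\end{definition}

By induction, the same then holds for sums with any finite number of terms. In the positive cone of an ordered vector space, write $\mu=\alpha_1+\alpha_2$. It is enough to find $\gamma\geq0$ with
\begin{equation}\label{eq:refine}
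\alpha_1+\beta_1-\mu\leq\gamma,\qquad \gamma\leq\alpha_1,\qquad\gamma\leq\beta_1,
\end{equation}
because $\gamma$, $\alpha_1-\gamma$, $\beta_1-\gamma$ and $\mu-\alpha_1-\beta_1+\gamma$ then form a refinement. In a vector lattice one can take $\gamma=\alpha_1\wedge\beta_1$.

\begin{example}[The square]\label{ex:square}
Put $\epsilon\coloneqq(1,1,-1,-1)$ and
\[
Q\coloneqq\{\theta\in\R_{\geq0}^4\mid\epsilon\cdot\theta=0\}.
\]
The equation $(1,0,1,0)+(0,1,0,1)=(1,0,0,1)+(0,1,1,0)$ has no refinement in $Q$. Each $\gamma_{rs}$ would have at most one non-zero coordinate, and so would vanish.
\end{example}

A cone over $X$ with apex $L$ is the same as a measurable map $c\colon L\to K(X)$. Its \newterm{barycentre map} $PL\to K(X)$ sends $\rho$ to $\int c\,d\rho$.

\begin{lemma}\label{lem:bary}
A cone is a limit if and only if its barycentre map is bijective. In that case $C(X)$ has refinement.
\end{lemma}

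\begin{proof}
Bijectivity is the universal property for cones whose apex is a point. If it holds, then the inverse is measurable by the Lusin--Souslin theorem. Hence every measurable map $A\to K(X)$ comes from a unique kernel $A\to L$. The barycentre map extends to an additive bijection from the finite measures on $L$ to $C(X)$, which gives refinement.
\end{proof}

\subsection{The refinement criterion}

\begin{theorem}\label{thm:single}
A diagram $X$ has a limit if and only if $C(X)$ has refinement. In that case the set $L$ of extreme points of $K(X)$ is measurable, and the inclusion $L\to K(X)$ is a limit cone.
\end{theorem}

\begin{proof}
Necessity is in \cref{lem:bary}. Assume refinement. If $K(X)$ is empty, then the empty space is a limit, so assume that it is not.

We first compactify. Choose countable sets $F_j$ of bounded measurable functions on $X_j$ that contain $1$, separate points, are closed under products and rational linear combinations, and satisfy $u^*F_k\subseteq F_j$ for all $u\colon j\to k$. This is possible because $\J$ is countable. Evaluation identifies $X_j$ with a Borel subset of $\R^{F_j}$, whose closure $\overline X_j$ is compact and metrizable. By the Stone--Weierstrass theorem, the continuous functions on $\overline X_j$ are the uniform closure of $F_j$. The positive unital maps $u^*$ thus define continuous kernels $\overline X_j\to\overline X_k$ that extend the given ones.

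The set $\overline K\coloneqq K(\overline X)$ is compact, convex and metrizable in the product of the weak topologies, and
\[
K(X)=\{\mu\in\overline K\mid\mu_j(X_j)=1\text{ for all }j\}.
\]
Consequently, a probability measure on $\overline K$ has its barycentre in $K(X)$ if and only if it is concentrated on $K(X)$. In particular, $L$ is the intersection of $K(X)$ with the set of extreme points of $\overline K$, and so it is measurable. Choquet's theorem shows that $PL\to K(X)$ is surjective.

For injectivity, let $\rho,\sigma\in PL$ have the same barycentre. Fix a metric on $\overline K$ with convex balls. Given $\eps>0$, take a finite Borel partition $(E_r)$ of $\overline K$ into sets of diameter at most $\eps$. The elements
\[
\alpha_r\coloneqq\int_{E_r}\lambda\,\rho(d\lambda),\qquad
\beta_s\coloneqq\int_{E_s}\lambda\,\sigma(d\lambda)
\]
of $C(X)$ have the same sum. Choose a refinement $(\gamma_{rs})$, and write $|\cdot|$ for total mass. Let $(U,Z,V)$ be a random element of $\overline K^3$ which equals
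\[
\left(\frac{\alpha_r}{|\alpha_r|},\frac{\gamma_{rs}}{|\gamma_{rs}|},\frac{\beta_s}{|\beta_s|}\right)
\quad\text{with probability }|\gamma_{rs}|.
\]
For all continuous $\varphi$ and all continuous affine $f$ on $\overline K$, we have
\begin{equation}\label{eq:mart}
\E\bigl[\varphi(U)(f(Z)-f(U))\bigr]=0=\E\bigl[\varphi(V)(f(Z)-f(V))\bigr].
\end{equation}
The point $\alpha_r/|\alpha_r|$ is within $\eps$ of every point of $E_r$. So as $\eps\to0$ the law of $U$ tends to $\rho$, and likewise the law of $V$ tends to $\sigma$. A weak limit point of the joint laws gives $(U,Z,V)$ satisfying \eqref{eq:mart}, where $U$ has law $\rho$ and $V$ has law $\sigma$.

The conditional law of $Z$ given $U$ now has barycentre $U$ almost surely. Since $U$ is extreme, $Z=U$ almost surely. In the same way $Z=V$, and hence $\rho=\sigma$.
\end{proof}

In Markov categories one also wants limits to be compatible with the monoidal structure, as in the definition of Kolmogorov products~\cite{FR}. For connected shapes this is automatic.

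\begin{proposition}\label{prop:tensor}
If $\J$ is connected, then every functor $W\otimes-$ preserves all existing limits of shape $\J$.
\end{proposition}

\begin{proof}
Let $L$ be a limit of $X$, and let $\nu\in K(W\otimes X)$. By connectedness, all $\nu_j$ have the same marginal $\tau$ on $W$. Disintegrate $\nu_j=\int\delta_w\otimes\nu_j^w\,\tau(dw)$. Disintegrations are unique almost everywhere and $\J$ is countable, so $\nu^w\in K(X)$ for almost all $w$. Let $\rho^w\in PL$ have barycentre $\nu^w$. Then $\int\delta_w\otimes\rho^w\,\tau(dw)$ has barycentre $\nu$. Any measure on $W\times L$ with this barycentre has marginal $\tau$ and, almost everywhere, conditionals $\rho^w$. Now apply \cref{lem:bary}.
\end{proof}

\section{Ergodic averaging}\label{sec:averaging}

We now look for properties of the shape that give refinement for all diagrams at once. \Cref{sec:seq} defines averaging sequences, \cref{sec:transfer} proves the transfer principle, and \cref{sec:zigzag} constructs averaging sequences from zigzags.

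\subsection{Averaging sequences}\label{sec:seq}

A \newterm{representation} of $\J$ is a functor $H$ to the category of real Hilbert spaces and linear maps of norm at most $1$.

\begin{definition}
An \newterm{averaging sequence} consists of objects $j_0,j_1,\ldots$ and probability distributions $a_n$ on the sets $\J(j_{n+1},j_n)$, such that every object $k$ satisfies $j_n\succeq k$ for some $n$.
\end{definition}

A shape with an averaging sequence is connected. In a diagram or a representation, $a_n$ acts as the convex combination $\sum_ua_n(u)\,u$. For $m\geq n$ we put $a_{n,m}\coloneqq a_n\cdots a_{m-1}$. This is a distribution on $\J(j_m,j_n)$, with $a_{n,n}$ concentrated on the identity.

\begin{definition}
A \newterm{thread} in a representation $H$ is a bounded sequence of vectors $h_n\in H_{j_n}$ with $a_nh_{n+1}=h_n$. The averaging sequence is \newterm{ergodic} if every thread in every representation satisfies $uh_n=vh_n$ for all $n$ and all parallel $u,v$ with domain $j_n$.
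\end{definition}

If the sequence is ergodic, then for $m\geq n$ all morphisms $j_m\to j_n$ send $h_m$ to the same vector, which must be their average $h_n$. Thus the vector $uh_n\in H_k$ does not depend on $n$ or on $u\colon j_n\to k$. In other words, threads extend to compatible families of vectors over all of $\J$.

To state the counterpart for kernels, let $X$ be a diagram and put $\Omega\coloneqq\prod_nX_{j_n}$. For $\mu\in K(X)$, Kolmogorov's theorem gives a measure $\PP_\mu$ on $\Omega$ under which $\omega_n$ has law $\mu_{j_n}$, and has conditional law $a_n(\cdot|\omega_{n+1})$ given all later coordinates. The map $\mu\mapsto\PP_\mu$ is measurable and commutes with mixtures.

\begin{definition}\label{def:computes}
The averaging sequence \newterm{computes the limit} of $X$ if $X$ has a limit $L\subseteq K(X)$ and, unless $L$ is empty, there is a measurable map $\pi\colon\Omega\to L$ such that:
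\begin{enumerate}
\item\label{it:consistent} for every $\lambda\in L$, we have $\pi=\lambda$ almost surely under $\PP_\lambda$;
\item\label{it:pointwise} for every $\mu\in K(X)$, every $u\colon j_n\to k$ and every measurable $S\subseteq X_k$,
\begin{equation}\label{eq:pointwise}
\lim_{m\to\infty}(u\,a_{n,m})(S|\omega_m)=\pi(\omega)_k(S)
\qquad\text{$\PP_\mu$-almost surely.}
\end{equation}
\end{enumerate}
\end{definition}

The map $\pi$ does not depend on $\mu$. It reads off the ergodic component from a single path.

\subsection{From Hilbert spaces to Markov kernels}\label{sec:transfer}

\begin{lemma}[Dominated sequences extend]\label{lem:dominated}
Fix an ergodic averaging sequence and $\mu\in C(X)$. Let $\nu_n$ be measures with $0\leq\nu_n\leq\mu_{j_n}$ and $a_n\nu_{n+1}=\nu_n$. Then there is an element of $C(X)$ whose component at $j_n$ is $\nu_n$ for every $n$.
\end{lemma}

\begin{proof}
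We may assume $\mu\in K(X)$. Put $H_j\coloneqq L^2(\mu_j)$, and let $u\colon j\to k$ send $f$ to the density of $u(f\mu_j)$ with respect to $\mu_k$. This density is the conditional expectation of $f(x)$ given $y$ under $\mu_j(dx)\,u(dy|x)$. Hence $H$ is a representation. The densities of the $\nu_n$ form a thread, so they extend to a compatible family of vectors. The corresponding measures have the form $u\nu_n$, and so are non-negative.
\end{proof}

\begin{theorem}[Transfer principle]\label{thm:transfer}
An averaging sequence is ergodic if and only if it computes the limit of every diagram $\J\to\BS$.
\end{theorem}

\begin{proof}
Suppose that the sequence is ergodic, and let $X$ be a diagram.

\emph{Existence of the limit.}
Let $\alpha,\beta,\mu\in C(X)$ with $\alpha,\beta\leq\mu$. The measures $\eta_m\coloneqq\alpha_{j_m}\wedge\beta_{j_m}$ satisfy $a_m\eta_{m+1}\leq\eta_m$. So for fixed $n$, the measures $a_{n,m}\eta_m$ decrease, and converge in total variation to a measure $\nu_n$. We have $a_n\nu_{n+1}=\nu_n$ and
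\[
(\alpha+\beta-\mu)_{j_n}\leq\nu_n\leq\alpha_{j_n}\wedge\beta_{j_n},
\]
because $\eta_m$ satisfies the corresponding inequalities at $j_m$. By \cref{lem:dominated}, the sequence $(\nu_n)$ extends to some $\gamma\in C(X)$. Every object receives a morphism from some $j_n$, so $\alpha+\beta-\mu\leq\gamma\leq\alpha,\beta$ holds everywhere. This is \eqref{eq:refine}, and \cref{thm:single} provides a limit $L$.

\emph{Convergence.}
Let $\lambda\in L$ and let $B\subseteq\Omega$ be a tail event. \Cref{lem:dominated} applies to $\nu_n(S)\coloneqq\PP_\lambda(B\cap\{\omega_n\in S\})$, and also to the sequence defined by the complement of $B$. This writes $\lambda$ as a sum of two elements of $C(X)$. Extremality gives $\nu_n=\PP_\lambda(B)\lambda_{j_n}$, so $\omega_n$ is independent of the tail. By reverse martingale convergence,
\begin{equation}\label{eq:reverse}
(u\,a_{n,m})(S|\omega_m)=\E_\lambda\bigl[u(S|\omega_n)\bigm|\omega_m,\omega_{m+1},\ldots\bigr]\longrightarrow\lambda_k(S)
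\end{equation}
almost surely, for each $u\colon j_n\to k$ and each $S$.

For every $k$, fix one such $u$ and a countable algebra of sets $S$ generating the $\sigma$-algebra of $X_k$. The numbers $\lambda_k(S)$ identify $L$ with a Borel subset of a countable power of $[0,1]$. If the left-hand sides of \eqref{eq:reverse} for these choices all converge, and their limits form a point of $L$, let $\pi(\omega)$ be that point. Otherwise let $\pi(\omega)$ be a fixed point of $L$. Then $\pi$ is measurable and satisfies \cref{def:computes}~\ref{it:consistent}. By \eqref{eq:reverse}, the measurable event in \eqref{eq:pointwise} has probability $1$ under every $\PP_\lambda$. Every $\PP_\mu$ is a mixture of these measures, so \ref{it:pointwise} follows.

\emph{The converse.}
Suppose that the sequence computes all limits, and let $(h_n)$ be a thread in $H$. Replacing $H_k$ by the closed span of all vectors $uh_n$ in it, we may assume that the spaces are separable. Take the Gaussian diagram $\Gamma$ and the family $\gamma\in K(\Gamma)$ from \cref{lem:gauss}.

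Under $\PP_\gamma$, the variables $M_n\coloneqq\widehat{h_n}(\omega_n)$ form a martingale for the filtration $\sigma(\omega_0,\ldots,\omega_n)$. Indeed, by the Markov property the conditional expectation of $M_{n+1}$ is the density of $a_n(\widehat{h_{n+1}}\gamma_{j_{n+1}})$ at $\omega_n$, and this is $M_n$. The martingale is bounded in $L^2$. It therefore has a tail-measurable limit $Z$ with $\E[Z|\omega_n]=M_n$. For $u\colon j_n\to k$ and $m\geq n$, we obtain
\[
\int_S\widehat{uh_n}\,d\gamma_k
=\E\bigl[M_n\,u(S|\omega_n)\bigr]
=\E\bigl[Z\,u(S|\omega_n)\bigr]
=\E\bigl[Z\,(u\,a_{n,m})(S|\omega_m)\bigr].
\]
By \eqref{eq:pointwise}, the right-hand side tends to $\E[Z\,\pi(\omega)_k(S)]$, which does not depend on $u$. Since $S$ is arbitrary, $uh_n$ does not depend on $u$ either.
\end{proof}

\begin{corollary}[Limits as splittings]\label{cor:splitting}
If $\J$ has an ergodic averaging sequence, then every non-empty limit of shape $\J$ is a splitting of the idempotent kernel $\omega\mapsto\PP_{\pi(\omega)}$ on $\Omega$. The invariant probability measures of this kernel are the $\PP_\mu$ with $\mu\in K(X)$.
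\end{corollary}

\begin{proof}
The kernel $\iota\colon L\to\Omega$ given by $\lambda\mapsto\PP_\lambda$ satisfies $\pi\iota=\id_L$. The invariant measures of $\iota\pi$ are the mixtures $\iota\rho$ with $\rho\in PL$.
\end{proof}

\subsection{Boundedly connected shapes}\label{sec:zigzag}

For objects $i$ and $k$, let $\J_i/k$ be the following full subcategory of the slice $\J/k$. Its objects are the morphisms $x\colon l\to k$ with $l\succeq i$. A morphism from $x\colon l\to k$ to $x'\colon l'\to k$ is any $c\colon l\to l'$ with $x'c=x$.

\begin{definition}
A shape is \newterm{boundedly connected} if for every $k$ there is $N\geq1$ such that, for all $i$, the category $\J_i/k$ is non-empty and any two of its objects are joined by a zigzag of at most $N$ morphisms.
\end{definition}

\begin{theorem}\label{thm:zigzag}
Every boundedly connected shape has an ergodic averaging sequence.
\end{theorem}

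The idea is to devote each step of the sequence to one pair $u,v$. If a thread distinguishes $u$ from $v$, then its squared norm increases by a definite amount at every step devoted to this pair. A bounded thread cannot do so infinitely often.

\begin{proof}
Since all $\J_i/k$ are non-empty, every finite set of objects has an upper bound. List the objects as $k_0,k_1,\ldots$, allowing repetitions. Also list the triples $(n,u,v)$, where $n\in\N$ and $u,v$ are parallel, so that each occurs infinitely often.

Start with any $j_0$. Suppose that $j_0,\ldots,j_m$ and finitely supported $a_0,\ldots,a_{m-1}$ have been chosen, and let $(n,u,v)$ be the $m$th triple. Call the step \emph{active} if $n\leq m$ and $u,v$ have domain $j_n$. If it is not active, take an upper bound $j_{m+1}$ of $j_m$ and $k_m$, and let $a_m$ be any point mass.

At an active step, let $k$ be the codomain of $u$ and $v$, and let $N$ be the bound for $k$. For each $w$ in the support of $a_{n,m}$, choose a zigzag from $uw$ to $vw$ in $\J_{j_m}/k$. By inserting identities, assume that it has exactly $N$ edges. Only finitely many objects $l$ occur as domains of the vertices of these zigzags, and $j_m$ is one of them. Let $j_{m+1}$ be an upper bound of these objects and of $k_m$. For each such $l$, fix morphisms
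\[
p_l\colon j_{m+1}\to l,\qquad q_l\colon l\to j_m,
\]
and write $p\coloneqq p_{j_m}$. To an edge $c$ from $x\colon l\to k$ to $x'\colon l'\to k$, attach
\[
r\coloneqq c\,p_l,\qquad r'\coloneqq p_{l'},\qquad q\coloneqq q_{l'}.
\]
Then $xp_l=x'r$ and $x'p_{l'}=x'r'$. Choose $w$ with distribution $a_{n,m}$, and then one of the $N$ edges of its zigzag uniformly. With $\E$ denoting the resulting average, set
\[
a_m\coloneqq\tfrac12\delta_p+\tfrac14\E[\delta_{qr}+\delta_{qr'}].
\]
This completes the construction.

Let $(h_n)$ be a thread. Its norms increase and are bounded, so
\[
\Delta_m\coloneqq\|h_{m+1}\|^2-\|h_m\|^2\longrightarrow0.
\]
Consider an active step $m$, and put $h\coloneqq h_{m+1}$. The vector $h_m$ is the mean of $zh$ for $z$ distributed according to $a_m$. Hence $\sum_za_m(z)\|zh-h_m\|^2\leq\Delta_m$, and in particular
\begin{equation}\label{eq:ends}
\|ph-h_m\|^2\leq2\Delta_m.
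\end{equation}
Convexity of the squared norm and the parallelogram law give
\[
\|h_m\|^2\leq\tfrac12\|h\|^2+\tfrac12\E\Bigl\|\frac{rh+r'h}{2}\Bigr\|^2
\leq\|h\|^2-\tfrac18\E\|rh-r'h\|^2,
\]
and therefore
\begin{equation}\label{eq:edges}
\E\|rh-r'h\|^2\leq8\Delta_m.
\end{equation}
Assign the vector $xp_lh\in H_k$ to each vertex $x\colon l\to k$ of a zigzag. Along an edge, this vector changes by at most $\|rh-r'h\|$. At the two ends it is $uwph$ and $vwph$. Since $h_n=\E[wh_m]$, \eqref{eq:ends} and \eqref{eq:edges} yield
\[
\|uh_n-vh_n\|\leq\E\|uwh_m-vwh_m\|\leq2\sqrt{2\Delta_m}+N\sqrt{8\Delta_m}.
\]
For fixed $u,v\colon j_n\to k$, this holds for infinitely many $m$ with the same $N$. Thus $uh_n=vh_n$.
\end{proof}

\begin{corollary}\label{cor:shapes}
Suppose that a shape $\J$ satisfies one of the following conditions:
\begin{enumerate}
\item\label{it:strong} all its hom-sets are non-empty;
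\item\label{it:ore} it is connected, and every cospan can be completed to a commutative square;
\item\label{it:semi} it admits a monoidal structure whose unit is terminal.
\end{enumerate}
Then $\BS$ has all limits of shape $\J$. They are preserved by tensoring, and one averaging sequence computes all of them.
\end{corollary}

\begin{proof}
By \cref{thm:zigzag,thm:transfer,prop:tensor}, it suffices to check bounded connectedness. In case \ref{it:strong}, $\id_k$ is a terminal object of $\J_i/k$.

In case \ref{it:ore}, having a common upper bound is a transitive relation on objects. By connectedness it relates any two objects, so $\J_i/k$ is non-empty. Completing a cospan joins any two objects of $\J_i/k$ in two steps.

In case \ref{it:semi}, there are natural projections from $l\otimes i$ to $l$ and to $i$. Given $x\colon l\to k$ in $\J_i/k$, the object $l\otimes i\to l\to k$ maps to $x$. It also maps, by $x\otimes\id_i$, to the projection $k\otimes i\to k$. So $N=4$ works.
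\end{proof}

\begin{example}
Case \ref{it:strong} covers all countable monoids, with no commutativity or amenability assumption, as well as coreflexive equalizers. For the monoid $\{1,e\}$ it recovers the splitting theorem of~\cite{FGLPS}. Case \ref{it:ore} covers cofiltered categories. It also covers the opposite of the category of finite sets and injections, which is the shape of exchangeable sequences, graphs and partitions.
\end{example}

\begin{example}[Consistent random orderings]\label{ex:orderings}
Take a class of finite graphs that contains the empty graph and is closed under disjoint unions. Let $\J$ be a skeleton of the opposite of its category of induced embeddings, and assign to each graph the set of linear orders on its vertices. The compatible families are the consistent random orderings of~\cite{AKL,BBJ}. For a Fra\"iss\'e class they are the invariant measures of an automorphism group. Case \ref{it:semi} gives a unique ergodic decomposition without any amalgamation hypothesis. The same holds with any other standard Borel space of decorations in place of the orders, even if restriction to a subgraph is random.
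\end{example}

The bound on the length of the zigzags cannot be dropped.

\begin{example}\label{ex:unbounded}
Let the objects of $\J$ be the rationals in $(0,1]$. A morphism $r\to s$ is a rational $x$ with $|x|\leq s-r$, and composition is addition. Every $\J_i/s$ is connected, since one can change $x$ in small steps using small domains.

Put $X_r\coloneqq\{1,2,3,4,+,-\}$. Let $x\colon r\to s$ fix $+$ and $-$, and let it act on $\ell\in\{1,2,3,4\}$ by
\[
x(\ell|\ell)=\frac{2-s}{2-r},\qquad x(\pm|\ell)=\frac{s-r\pm\epsilon_\ell x}{2(2-r)}.
\]
This is functorial. A compatible family has $\mu_r(\ell)=(2-r)\theta_\ell$ for some $\theta\in\R_{\geq0}^4$. The remaining equations are
\[
\mu_s(\pm)=\mu_r(\pm)+\tfrac12(s-r)|\theta|\pm\tfrac12x\,(\epsilon\cdot\theta)
\qquad\text{for all }x\colon r\to s.
\]
They say that $\theta\in Q$ and $\mu_r(\pm)=c_\pm+r|\theta|/2$ with $c_\pm\geq0$. Thus $C(X)\cong Q\times\R_{\geq0}^2$, and $X$ has no limit.
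\end{example}

\section{Classification of limit shapes}\label{sec:limits}

In \cref{sec:finobj} we show that, for shapes with finitely many objects, ergodic averaging is the only reason for limits to exist. \Cref{sec:finite} makes the criterion combinatorial when there are also finitely many morphisms.

\subsection{Shapes with finitely many objects}\label{sec:finobj}

\begin{lemma}\label{lem:cancel}
Let $c$ be a contraction between Hilbert spaces. If $c\xi=c\eta$ and $\|\xi\|,\|\eta\|\leq\|c\xi\|$, then $\xi=\eta$.
\end{lemma}

\begin{proof}
We have $\|(\xi+\eta)/2\|\geq\|c\xi\|$. The parallelogram law then gives $\|\xi-\eta\|^2\leq0$.
\end{proof}

\begin{theorem}\label{thm:limits}
Let $\J$ be a shape that has finitely many objects or has a weakly initial object. The following are equivalent:
\begin{enumerate}
\item\label{it:all} $\BS$ has all limits of shape $\J$.
\item\label{it:hilbert} There is a weakly initial object $a$ such that, in every representation $H$, every $h\in H_a$ fixed by $\End(a)$ satisfies $uh=vh$ for all parallel $u,v$ with domain $a$.
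\item\label{it:erg} $\J$ has an ergodic averaging sequence.
\end{enumerate}
When these hold, every weakly initial object satisfies \ref{it:hilbert}.
\end{theorem}

\begin{proof}
\ref{it:hilbert} $\Rightarrow$ \ref{it:erg}:
The monoid $\End(a)$ is boundedly connected, so it has an ergodic averaging sequence. This is an averaging sequence for $\J$ because $a$ is weakly initial. Each term of a thread is fixed by $\End(a)$, since every endomorphism is parallel to $\id_a$. By \ref{it:hilbert}, the sequence is ergodic for $\J$.

\ref{it:erg} $\Rightarrow$ \ref{it:all}: This is \cref{thm:transfer}.

\ref{it:all} $\Rightarrow$ \ref{it:hilbert}:
Suppose first that objects $j$ and $k$ have no upper bound. Let $X_l$ be $\{0,1\}$ if $l\succeq j$ or $l\succeq k$, and a point otherwise. Morphisms act by the identity of $\{0,1\}$ or by the unique kernel to a point. A compatible family is then an arbitrary pair $(\mu_j,\mu_k)$, so $C(X)\cong Q$ and there is no limit. Hence any two objects have an upper bound, and $\J$ has a weakly initial object.

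Let $a$ be any weakly initial object. Suppose that $h\in H_a$ is fixed by $\End(a)$, and that $u_0h\neq v_0h$ for a parallel pair $u_0,v_0$. We may assume that $\|h\|\leq1$ and that the spaces of $H$ are separable. We shall again build a diagram with $C(X)\cong Q$.

Let $S$ be the set of objects $j$ with $j\succeq a$. No morphism enters $S$ from outside. For $j\in S$, choose $q\colon j\to a$. Any two morphisms $w,w'\colon a\to j$ satisfy $qwh=h=qw'h$, so $wh=w'h$ by \cref{lem:cancel}. Call this vector $h_j$. The vectors $h_j$ are compatible on $S$, and the codomain of $u_0$ lies outside $S$.

Take $\Gamma$, $\gamma$ and the functions $f_\xi$ from \cref{lem:gauss}, and put
\[
X_j\coloneqq\begin{cases}\{1,2,3,4\}&\text{if }j\in S,\\ \Gamma_j&\text{if }j\notin S.\end{cases}
\]
Morphisms within $S$ act as identities, and morphisms outside $S$ act as in $\Gamma$. For $u\colon j\to k$ with $j\in S$ and $k\notin S$, define
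\begin{equation}\label{eq:gadget}
u(\cdot|\ell)\coloneqq(1+\epsilon_\ell f_{uh_j})\,\gamma_k.
\end{equation}
These are probability measures, because $|f_\xi|\leq1$ and $f_\xi$ has mean zero. Compatibility of the $h_j$ and equation \eqref{eq:gauss} show that $X$ is a functor.

A compatible family is determined by its component $\theta$ at $a$. The kernel \eqref{eq:gadget} sends $\theta$ to
\[
\bigl(|\theta|+(\epsilon\cdot\theta)f_{uh_j}\bigr)\gamma_k.
\]
If $\epsilon\cdot\theta=0$, this equals $|\theta|\gamma_k$, and $\theta$ extends to a compatible family. Otherwise $u_0\theta\neq v_0\theta$, since $f_{u_0h}\neq f_{v_0h}$. Thus $C(X)\cong Q$, contradicting \ref{it:all}.
\end{proof}

\begin{question}\label{q:open}
Does \ref{it:all} imply \ref{it:erg} for every shape?
\end{question}

For preorders it does. The first part of the argument above shows that any two objects have an upper bound, and then \cref{cor:shapes}~\ref{it:ore} applies.

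\subsection{Finite shapes}\label{sec:finite}

Let $a$ be weakly initial. Define $\approx$ as the smallest family of equivalence relations on the sets $\J(a,k)$ satisfying these rules:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $m\approx\id_a$ for all $m\in\End(a)$.
\item\label{C2} If $x\approx y$, then $ux\approx uy$.
\item\label{C3} If $x,y$ are parallel and there are $u,v,w$ with $ux\approx uy$, $vux\approx x$ and $wuy\approx y$, then $x\approx y$.
\end{enumerate}
The last rule says that a morphism which can be undone on $x$ and on $y$ separately cannot identify them. For finite $\J$, iterating the rules computes $\approx$ in time polynomial in the size of the composition table.

\begin{theorem}\label{thm:finite}
For a finite shape $\J$, the following are equivalent:
\begin{enumerate}
\item\label{it:fB} $\BS$ has all limits of shape $\J$.
\item\label{it:fF} The category $\FS$ of finite sets and stochastic matrices has all limits of shape $\J$.
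\item\label{it:fC} $\J$ has a weakly initial object $a$, and $x\approx y$ for all parallel $x,y$ with domain $a$.
\end{enumerate}
The choice of weakly initial object in \ref{it:fC} does not matter.
\end{theorem}

\begin{proof}
\ref{it:fC} $\Rightarrow$ \ref{it:fB}:
Let $h\in H_a$ be fixed by $\End(a)$. The relation $xh=yh$ satisfies \ref{C1} and \ref{C2}, and it satisfies \ref{C3} by \cref{lem:cancel}. It therefore contains $\approx$, and \cref{thm:limits} applies.

\ref{it:fB} $\Rightarrow$ \ref{it:fF}:
For a diagram of finite sets, $K(X)\cong PL$ is finite-dimensional, so the limit $L$ is finite.

\ref{it:fF} $\Rightarrow$ \ref{it:fC}:
A limit in $\FS$ also forces refinement, because that argument only used cones whose apex is a point. As in the proof of \cref{thm:limits}, weakly initial objects exist. Let $a$ be any of them. By \ref{C2}, the sets $F(k)\coloneqq\J(a,k)/{\approx}$ form a functor. Suppose that some $F(k)$ has more than one element.

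Call an object $j$ \emph{trivial} if $F(i)$ is a singleton for all $i\succeq j$. The object $a$ is trivial. Indeed, for $q\colon i\to a$ and $x,y\colon a\to i$ we have $qx\approx\id_a\approx qy$. Hence $xqx\approx x$ and $yqy\approx y$, and \ref{C3} gives $x\approx y$.

Say that an element $x$ of $\bigsqcup_kF(k)$ \emph{reaches} each element $ux$. Consider the finitely many elements over non-trivial objects. Among these, choose a class $B_0$ of mutually reachable elements that is not reached from any other such class. Some element of $B_0$ lies in a set $F(k)$ with more than one element. To see this, let $x'\in B_0\cap F(k')$ and choose $k\succeq k'$ with $|F(k)|>1$. If $F(k')$ is a singleton, then all elements of $F(k)$ reach $x'$, and so belong to $B_0$.

Let $B$ consist of $B_0$ and all elements over trivial objects, and put $B_k\coloneqq B\cap F(k)$. This set has two properties:
\begin{itemize}
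\item If $ux\in B$, then $x\in B$. This follows from the choice of $B_0$.
\item If $x,y\in B_j$ and $ux=uy\in B$, then $x=y$. This is clear for trivial $j$. Otherwise $x$, $y$ and $ux$ lie in $B_0$, and \ref{C3} applies.
\end{itemize}
Thus each $u\colon j\to k$ induces a partial injection from $B_j$ to $B_k$, functorially. We obtain a representation $H_k\coloneqq\ell^2(B_k)$, in which $u\delta_x$ is $\delta_{ux}$ if $ux\in B$ and $0$ otherwise. The vector $h\coloneqq\delta_{[\id_a]}$ is fixed by $\End(a)$. If $[x]\in B_0$ and $y$ is parallel to $x$ with $y\not\approx x$, then $xh\neq yh$.

Now repeat the construction \eqref{eq:gadget}, with the following finite substitute for the Gaussian diagram. Let $\Gamma_k\coloneqq\{\pm1\}^{B_k}$, with uniform measure $\gamma_k$. A morphism copies coordinates along its partial injection, and fills the other coordinates with independent fair signs. Let $f_{\delta_x}$ be the $x$th coordinate function, and let $f_0\coloneqq0$. The relation $u(f_\xi\gamma_j)=f_{u\xi}\gamma_k$ holds for these vectors, which are the only ones needed. The result is a diagram of finite sets with $C(X)\cong Q$, contradicting \ref{it:fF}.
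\end{proof}

\begin{example}\label{ex:equalizer}
For a parallel pair $x,y\colon a\to b$, the relation $\approx$ is equality. So equalizers need not exist. Now adjoin endomorphisms $e,f$ of $b$ with
\[
ex=ey=x,\qquad fx=fy=y,\qquad e^2=ef=e,\qquad f^2=fe=f.
\]
A limit of this shape is still an equalizer of $x$ and $y$. But \ref{C3} gives $x\approx y$, so this equalizer always exists. The shape is not boundedly connected, since $\J_a/b$ is the discrete category on $x$ and $y$.
\end{example}

\section{Classification of colimit shapes}\label{sec:colimits}

Colimits are controlled by harmonic functions, as limits are by compatible measures. There are two obstructions to their existence, one from convexity and one from measurability. We describe them in \cref{sec:obstructions} and prove the classification in \cref{sec:colimclass}.

\subsection{Two obstructions}\label{sec:obstructions}

For a diagram $X$, let $\Har(X)$ be the space of bounded measurable functions $f=(f_j)$ on $\bigsqcup_jX_j$ with $u^*f_k=f_j$ for all $u\colon j\to k$. Write $B(T)$ for the bounded measurable functions on $T$.

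\begin{lemma}\label{lem:harmonic}
If $c\colon X\to T$ is a colimit cocone, then $c^*\colon B(T)\to\Har(X)$ is a unital linear order isomorphism.
\end{lemma}

\begin{proof}
A kernel to $\{0,1\}$ is a measurable function to $[0,1]$. The universal property therefore says that $c^*$ is a bijection between the $[0,1]$-valued functions in the two spaces. The claim follows by scaling and adding constants.
\end{proof}

A shape is \newterm{confluent} if for any $u\colon i\to j$ and $v\colon i\to k$ there are $p,q$ with $pu=qv$. We write ${\uparrow}u$ for the set of all morphisms of the form $pu$.

\begin{lemma}\label{lem:confluent}
If $\J$ is connected and $\BS$ has all colimits of shape $\J$, then $\J$ is confluent.
\end{lemma}

\begin{proof}
Suppose that $u,v$ have domain $i$ and that ${\uparrow}u$ and ${\uparrow}v$ are disjoint. Put
\[
X_l\coloneqq\bigl(\J(i,l)\setminus({\uparrow}u\cup{\uparrow}v)\bigr)\sqcup\{1,2,3,4\}.
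\]
For $x\colon i\to l$, let $[x]\in PX_l$ be uniform on $\{1,2\}$ if $x\in{\uparrow}u$, uniform on $\{3,4\}$ if $x\in{\uparrow}v$, and $\delta_x$ otherwise. Let a morphism $z$ fix $1,2,3,4$ and send any other point $x$ to $[zx]$. Then $z[x]=[zx]$ for all $x$, so $X$ is a functor.

By connectedness, the values of a harmonic function $f$ at $1,2,3,4$ do not depend on $l$. Also $\int f\,d[x]=\int f\,d[\id_i]$ for all $x$. Hence $f(1)+f(2)=f(3)+f(4)$, and all other values of $f$ equal half of this sum. Conversely, every such function is harmonic. So the positive cone of $\Har(X)$ is $Q$. That of $B(T)$ has refinement, and \cref{lem:harmonic} rules out a colimit.
\end{proof}

Now let $\J$ be confluent, and let $X$ be a diagram of measurable maps. Say that two points $x,y\in\bigsqcup_jX_j$ lie in the same \newterm{orbit} if $ux=vy$ for some $u,v$. Confluence makes this an equivalence relation, and its classes are measurable. A set is \newterm{invariant} if it is a union of orbits. The next lemma adapts the familiar obstruction to smoothness of a Borel equivalence relation~\cite{HKL}.

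\begin{lemma}\label{lem:nonsmooth}
Suppose that some probability measure $m$ on $\bigsqcup_jX_j$ gives measure $0$ or $1$ to every invariant measurable set, and measure $0$ to every orbit. Then $X$ has no colimit in $\BS$.
\end{lemma}

\begin{proof}
Suppose that $c\colon X\to T$ is a colimit. Here $\Har(X)$ is the algebra of bounded measurable functions that are constant on orbits. In this algebra and in $B(T)$, the extreme points of the order interval $[0,1]$ are the indicator functions. By \cref{lem:harmonic}, $c^*$ is a bijection between these. Hence $c$ is a measurable map, and the invariant measurable sets are exactly the preimages of measurable sets under $c$.

The image of $m$ takes only the values $0$ and $1$, so it is a point mass $\delta_\tau$. Choose $x$ with $c(x)=\tau$. The orbit of $x$ is a preimage under $c$, so it contains $c^{-1}(\tau)$ and has measure $1$. This is a contradiction.
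\end{proof}

\subsection{Idempotents and finite groups}\label{sec:colimclass}

By a \emph{group in} $\End(t)$ we mean a subset that is a group under composition. Its neutral element is an idempotent which may differ from $\id_t$. When the group is trivial, the following condition is the dual of the one in Laudal's characterization of the shapes over which limits of abelian groups are exact~\cite{Lau}.

\begin{theorem}\label{thm:colimits}
$\BS$ has all colimits of shape $\J$ if and only if each connected component of $\J$ has an object $t$ and a finite group $G$ in $\End(t)$ such that, for every object $j$ of the component,
\begin{equation}\label{eq:final}
\J(j,t)\neq\emptyset\qquad\text{and}\qquad Gu=Gv\quad\text{for all }u,v\colon j\to t.
\end{equation}
In that case, the colimit over the component is the splitting of the idempotent $\frac1{|G|}\sum_{g\in G}g$ on $X_t$.
\end{theorem}

\begin{proof}
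Countable disjoint unions are coproducts in $\BS$, and a diagram on one component can be extended by empty spaces. We may therefore assume that $\J$ is connected.

Suppose that \eqref{eq:final} holds. Let $e$ be the neutral element of $G$, and let $A$ be the average over $G$. Then $Ag=A$ for all $g\in G$, so $A$ is idempotent. For $u,v\colon j\to t$ there is $g\in G$ with $eu=gv$, whence $Au=Av$. Split $A=\iota\pi$ with $\pi\iota=\id$, using~\cite{FGLPS}. The kernels $\pi u=\pi Au$ depend only on the domain of $u$, and so they form a cocone. Any cocone $(c_j)$ satisfies $c_tA=c_t$, and hence $c_j=c_tu=(c_t\iota)(\pi u)$. This factorization is unique because $\pi$ is a split epimorphism.

Conversely, suppose that all colimits of shape $\J$ exist. By \cref{lem:confluent}, $\J$ is confluent. We construct $t$ and $G$ in four steps, three of which use \cref{lem:nonsmooth}.

\emph{Step 1: For every object $j$, the sets ${\uparrow}u$, where $u$ has domain $j$, have a common element.}
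Suppose that they do not. By confluence, the intersection of any two of these sets contains a third. So every finite set is disjoint from some ${\uparrow}u$, and consequently every ${\uparrow}u$ is infinite. Define a diagram by
\[
X_l\coloneqq\bigsqcup_{u\colon j\to l}\{0,1\}^{{\uparrow}u},\qquad
z(u,x)\coloneqq(zu,\,x|_{{\uparrow}zu}).
\]
Let $m$ be the fair coin measure on the summand of $\id_j$. Two points of that summand lie in the same orbit exactly when they agree on some ${\uparrow}u$. Hence orbits are null. Changing finitely many coordinates preserves the orbit, so invariant measurable sets have measure $0$ or $1$ by Kolmogorov's zero--one law. This contradicts \cref{lem:nonsmooth}.

Fix any $j$, and let $t$ be the codomain of such a common element. By connectedness and confluence, for every $k$ there is $l$ with $j\succeq l$ and $k\succeq l$. The choice of $t$ gives $l\succeq t$, so every object maps to $t$. Put $M\coloneqq\End(t)$. Apply Step 1 to $t$, and compose the resulting morphism with a morphism back to $t$. This gives $w\in M$ with
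\begin{equation}\label{eq:least}
w\in My\qquad\text{for all }y\in M.
\end{equation}
All positive powers of $w$ have the same property.

\emph{Step 2: Some positive power of $w$ is idempotent.}
Suppose first that $xw^n=xw^{n+p}$ for some $x\colon t\to l$, $n\geq0$ and $p\geq1$. Composing $xw^n$ with a morphism $l\to t$ gives $y\in M$ with $yw^p=y$. By \eqref{eq:least}, $w^p=zy$ for some $z\in M$. Then $w^pw^p=zyw^p=zy=w^p$, as required.

It remains to exclude the case in which the morphisms $x,xw,xw^2,\ldots$ are distinct for every $x$ with domain $t$. Let $\sigma$ be the shift on $Y\coloneqq\{0,1\}^{\Z}$. Let $X_l$ be the quotient of $\J(t,l)\times Y$ in which $(x,y)$ is identified with $(x',y')$ if
\[
xw^n=x'w^{n'}\quad\text{and}\quad\sigma^{-n}y=\sigma^{-n'}y'\qquad\text{for some }n,n'\geq0.
\]
In the present case, the first equation determines $n-n'$ from $x$ and $x'$. Choosing representatives for the equivalence relation given by that equation identifies $X_l$ with a countable disjoint union of copies of $Y$. A morphism $z$ acts by $[x,y]\mapsto[zx,y]$, and this maps each copy onto a copy by a power of $\sigma$. So $X$ is a diagram of measurable maps.

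Let $m$ be the image of the fair coin measure under $y\mapsto[\id_t,y]$. We have $w[\id_t,y]=[\id_t,\sigma y]$. As the shift is ergodic, invariant measurable sets have measure $0$ or $1$. Orbits are countable, because every morphism is injective on each copy of $Y$. This again contradicts \cref{lem:nonsmooth}.

\emph{Step 3: If $e$ is an idempotent positive power of $w$, then $G\coloneqq eM$ is a group satisfying \eqref{eq:final}.}
Let $y\in M$. Since $e$ has property \eqref{eq:least}, there are $z,z'\in M$ with $e=zey$ and $e=z'ze$. Then $z'e=z'zey=ey$, so $eye=ey$. Thus $G=eMe$ is a monoid with neutral element $e$. For $g\in G$ there is $z\in M$ with $zg=e$, and $ez\in G$ is then a left inverse of $g$. So $G$ is a group, and $Gy=Gey=G$ for all $y\in M$.

Given $u,v\colon j\to t$, confluence provides $p,q$ with $pu=qv$. After composing with a morphism to $t$, we may assume $p,q\in M$. Then $Gu=Gpu=Gqv=Gv$.

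\emph{Step 4: $G$ is finite.}
By Step 3, the set $F(j)\coloneqq Gu$ does not depend on $u\colon j\to t$. Precomposition with any $z\colon j\to k$ maps $F(k)$ onto $F(j)$. Define a diagram by
\[
X_j\coloneqq\{0,1\}^{F(j)},\qquad(zx)(f)\coloneqq x(fz).
\]
All its maps are injective, so its orbits are countable. On $X_t=\{0,1\}^G$, the group $G$ acts by the Bernoulli shift. If $G$ were infinite, then the fair coin measure on $X_t$ would be ergodic and atomless. This is impossible by \cref{lem:nonsmooth}.
\end{proof}

\begin{example}
A countable monoid is a colimit shape for $\BS$ exactly when it has a finite right ideal that is a group. In particular, a countable group is one exactly when it is finite. A countable poset is one exactly when each component has a greatest element. So sequential colimits and quotients by a single endomorphism can fail to exist, although the corresponding limits always exist by \cref{cor:shapes}. The symmetry between limits and colimits found in~\cite{EP} thus depends on fixing a measure.
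\end{example}

\appendix
\section{Background}\label{app}

\subsection{Standard results}

We use Kolmogorov's extension theorem and zero--one law, disintegration on standard Borel spaces, and forward and reverse martingale convergence as in~\cite{Kal}. We also use that the Bernoulli shift of a countably infinite group is ergodic. The following results are needed in \cref{sec:single}.

\begin{theorem}[Lusin--Souslin {\cite[Section 15.A]{Kec}}]
An injective measurable map between standard Borel spaces has measurable image and is an isomorphism onto that image.
\end{theorem}

\begin{theorem}[Choquet, Bauer {\cite[Sections 1 and 3]{Phe}}]
Let $K$ be a metrizable compact convex subset of a locally convex space. Its extreme points form a $G_\delta$ set, and every point of $K$ is the barycentre of a probability measure concentrated on them. An extreme point is the barycentre of no probability measure on $K$ other than its own point mass.
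\end{theorem}

\subsection{Gaussian diagrams}

The following construction is Gaussian second quantization~\cite[Chapter 4]{Jan}. We include a proof because we need the kernels to compose at every point.

\begin{lemma}\label{lem:gauss}
Let $H$ be a representation of a shape $\J$ on separable spaces. There are a diagram $\Gamma$, a family $\gamma\in K(\Gamma)$, linear isometries $\xi\mapsto\widehat\xi$ from $H_j$ to $L^2(\gamma_j)$, and injective maps $\xi\mapsto f_\xi$ from the unit ball of $H_j$ to $L^2(\gamma_j)$, such that $|f_\xi|\leq1$, $\int f_\xi\,d\gamma_j=0$, and
\begin{equation}\label{eq:gauss}
u(\widehat\xi\,\gamma_j)=\widehat{u\xi}\,\gamma_k,\qquad
u(f_\xi\,\gamma_j)=f_{u\xi}\,\gamma_k
\end{equation}
for all $u\colon j\to k$.
\end{lemma}

\begin{proof}
Choose an orthonormal basis $B_j$ of $H_j$. Let $\gamma_j$ be the product of standard normal laws on $Y_j\coloneqq\R^{B_j}$, and put $\widehat\xi(y)\coloneqq\sum_{b\in B_j}\langle\xi,b\rangle y_b$, with convergence in $L^2$. Write
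\[
E_\xi\coloneqq\exp\bigl(\mathrm{i}\,\widehat\xi+\tfrac12\|\xi\|^2\bigr).
\]
By uniqueness of Fourier transforms, these functions span a dense subspace of complex $L^2(\gamma_j)$.

For $u\colon j\to k$, the quadratic form $\|\xi\|^2+2\langle u\xi,\eta\rangle+\|\eta\|^2$ is non-negative. Hence there is a centred Gaussian law for $(y,y')\in Y_j\times Y_k$ with marginals $\gamma_j,\gamma_k$ and with $\E[\widehat\xi(y)\widehat\eta(y')]=\langle u\xi,\eta\rangle$. Let $\kappa_u$ be a conditional law of $y'$ given $y$, chosen to be the identity when $u$ is.

The variable $\widehat\xi(y)-\widehat{u\xi}(y')$ is uncorrelated with $y'$, and so independent of it. Its variance is $\|\xi\|^2-\|u\xi\|^2$. Taking conditional expectations given $y'$ yields
\[
\kappa_u(\widehat\xi\,\gamma_j)=\widehat{u\xi}\,\gamma_k,\qquad
\kappa_u(E_\xi\,\gamma_j)=E_{u\xi}\,\gamma_k.
\]
By density, $\kappa_{vu}$ and $\kappa_v\kappa_u$ agree on all measures with a density in $L^2(\gamma_j)$. They therefore agree at $\gamma_j$-almost every point.

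Let $N_j^0$ be the null set on which one of these countably many equalities fails, and define
\[
N_j^{n+1}\coloneqq N_j^n\cup\bigcup_{k}\bigcup_{u\colon j\to k}\{y\mid\kappa_u(N_k^n|y)>0\}.
\]
These sets are null, because $\kappa_u\gamma_j=\gamma_k$. The kernels restrict to the spaces $\Gamma_j\coloneqq Y_j\setminus\bigcup_nN_j^n$, where they form a functor.

Finally, put $f_\xi\coloneqq \mathrm{e}^{-1/2}\operatorname{Im}E_\xi$. For $\|\xi\|\leq1$ this function is bounded by $1$, has mean zero and satisfies \eqref{eq:gauss}. It determines $\xi$, since $\int f_\xi\,\widehat\eta\,d\gamma_j=\mathrm{e}^{-1/2}\langle\xi,\eta\rangle$ for all $\eta\in H_j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKL} O.~Angel, A.~S. Kechris, and R.~Lyons. Random orderings and unique ergodicity of automorphism groups. \emph{J. Eur. Math. Soc.}, 16, 2014. arXiv:1208.2389.

\bibitem{BBJ} P.~Balister, B.~Bollob\'as, and S.~Janson. Consistent random vertex-orderings of graphs, 2015. arXiv:1506.03343.

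\bibitem{Bla} D.~Blackwell. Idempotent Markoff chains. \emph{Ann. of Math. (2)}, 43:560--567, 1942.

\bibitem{Dyn} E.~B. Dynkin. Sufficient statistics and extreme points. \emph{Ann. Probab.}, 6:705--730, 1978.

\bibitem{EP} N.~Ensarguet and P.~Perrone. Categorical probability spaces, ergodic decompositions, and transitions to equilibrium, 2023. arXiv:2310.04267.

\bibitem{Far} R.~H. Farrell. Representation of invariant measures. \emph{Illinois J. Math.}, 6:447--467, 1962.

\bibitem{Fri} T.~Fritz. A synthetic approach to Markov kernels, conditional independence and theorems on sufficient statistics. \emph{Adv. Math.}, 370:107239, 2020.

\bibitem{FGLPM} T.~Fritz, T.~Gonda, A.~Lorenzin, P.~Perrone, and A.~Shah Mohammed. Empirical measures and strong laws of large numbers in categorical probability. \emph{Log. Methods Comput. Sci.}, 22(2), 2026. arXiv:2503.21576.

\bibitem{FGLPS} T.~Fritz, T.~Gonda, A.~Lorenzin, P.~Perrone, and D.~Stein. Absolute continuity, supports and idempotent splitting in categorical probability, 2023. arXiv:2308.00651.

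\bibitem{FR} T.~Fritz and E.~F. Rischel. Infinite products and zero-one laws in categorical probability. \emph{Compositionality}, 2:3, 2020.

\bibitem{HKL} L.~A. Harrington, A.~S. Kechris, and A.~Louveau. A Glimm--Effros dichotomy for Borel equivalence relations. \emph{J. Amer. Math. Soc.}, 3:903--928, 1990.

\bibitem{JS} B.~Jacobs and S.~Staton. De Finetti's construction as a categorical limit, 2020. arXiv:2003.01964.

\bibitem{Jan} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{Kal} O.~Kallenberg. \emph{Foundations of Modern Probability}. Springer, second edition, 2002.

\bibitem{Kec} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{Lau} O.~A. Laudal. Note on the projective limit on small categories. \emph{Proc. Amer. Math. Soc.}, 33:307--309, 1972.

\bibitem{Loo} L.~H. Loomis. Unique direct integral decompositions on convex sets. \emph{Amer. J. Math.}, 84:509--526, 1962.

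\bibitem{MP22} S.~Moss and P.~Perrone. Probability monads with submonads of deterministic states. In \emph{Proceedings of LICS}, 2022. arXiv:2204.07003.

\bibitem{MP23} S.~Moss and P.~Perrone. A category-theoretic proof of the ergodic decomposition theorem. \emph{Ergodic Theory Dynam. Systems}, 2023. arXiv:2207.07353.

\bibitem{Phe} R.~R. Phelps. \emph{Lectures on Choquet's Theorem}. Lecture Notes in Mathematics 1757. Springer, second edition, 2001.

\bibitem{Var} V.~S. Varadarajan. Groups of automorphisms of Borel spaces. \emph{Trans. Amer. Math. Soc.}, 109:191--220, 1963.

\bibitem{Ver} A.~M. Vershik. Equipped graded graphs, projective limits of simplices, and their boundaries. \emph{Zap. Nauchn. Sem. POMI}, 432:83--104, 2015. arXiv:1503.04447.

\bibitem{WW} H.~von Weizs\"acker and G.~Winkler. Integral representation in the set of solutions of a generalized moment problem. \emph{Math. Ann.}, 246:23--32, 1979.

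\bibitem{Win} G.~Winkler. \emph{Choquet Order and Simplices}. Lecture Notes in Mathematics 1145. Springer, 1985.

\end{thebibliography}
\end{document}
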